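\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\VG}{{\rm VG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minkowski sums and denseness of vertex generated polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polytope $P$ with vertex set $V(P)$ is $\lambda$-vertex generated if $P=\lambda V(P)+(1-\lambda)P$, and vertex generated if this holds with $\lambda=1/2$. Artstein-Avidan, Falah and Slomka proved that this property survives the addition of a segment. We find all polytopes that can replace the segment in every ambient dimension: they are those whose faces all have Minkowski asymmetry at most $(1-\lambda)/\lambda$. We also answer three questions left open by these authors. Vertex generated polytopes are dense among convex bodies in every dimension, and, outside the trivial ranges of $\lambda$, the class of $\lambda$-vertex generated polytopes is closed neither under Minkowski addition nor under projections.
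\end{abstract}

\section{Introduction}

Let $P\subset\R^n$ be a convex polytope, possibly with empty interior, and let $V(P)$ be its vertex set. For $\lambda\in(0,1/2]$ put
\[ C_\lambda(P)=\lambda V(P)+(1-\lambda)P\subseteq P. \]
This is the union of the copies of $P$ obtained by shrinking it by the factor $1-\lambda$ towards each vertex. Following Artstein-Avidan, Falah and Slomka \cite{AFS}, we say that $P$ is \emph{$\lambda$-vertex generated}, and write $P\in\VG(\R^n,\lambda)$, if $C_\lambda(P)=P$. The condition becomes stronger as $\lambda$ grows. For $\lambda\le1/(n+1)$ it always holds, by Carath\'eodory's theorem. For $\lambda=1/2$ it reads $P+V(P)=2P$, and $P$ is then simply called \emph{vertex generated}. In terms of Schneider's non-convexity index $c$, introduced in \cite{Sch75} and studied further in \cite{FMMZ,Meyer}, the condition is $c(V(P))\le(1-\lambda)/\lambda$.

The first main theorem of \cite{AFS} states that $\VG(\R^n,\lambda)$ is stable under adding a segment, and therefore under adding a zonotope (a finite sum of segments). The difficulty with a general summand $Q$ is that a point of $V(P)+V(Q)$ need not be a vertex of $P+Q$. Our first theorem identifies the summands for which stability holds. Recall that the Minkowski asymmetry $s(K)$ of a compact convex set $K$ is the least $s\ge1$ such that $sK$ contains a translate of $-K$. It equals $1$ exactly when $K$ is centrally symmetric, and $s(K)\le\dim K$ unless $K$ is a point, see \cite{Gru}. We regard $\R^n$ as a subspace of $\R^N$ for $N\ge n$.

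\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\lambda\in(0,1/2]$. For a polytope $Q\subset\R^n$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every face $G$ of $Q$, including $Q$ itself, satisfies $s(G)\le(1-\lambda)/\lambda$.
\item[(ii)] For all $N\ge n$ and all $P\in\VG(\R^N,\lambda)$ we have $P+Q\in\VG(\R^N,\lambda)$.
\item[(iii)] For all $P\in\VG(\R^{n+1},\lambda)$ we have $P+Q\in\VG(\R^{n+1},\lambda)$.
\end{enumerate}
For $\lambda=1/2$ these conditions hold if and only if $Q$ is a zonotope, and in (iii) one may replace $n+1$ by $n$.
\end{theorem}

For example, when $\lambda\le1/(k+1)$ one may add any polytope of dimension at most $k$, and any sum of such polytopes. The theorem of \cite{AFS} is the case $k=1$. That theorem also extends in a second direction, which is new for $\lambda=1/2$ as well. Write $\lin P$ for the linear span of $P-P$.

\begin{theorem}\label{thm:line}
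Let $\lambda\in(0,1/2]$ and $P,Q\in\VG(\R^n,\lambda)$. If $\dim(\lin P\cap\lin Q)\le1$, then $P+Q\in\VG(\R^n,\lambda)$.
\end{theorem}

It was left open in \cite{AFS} whether $\VG(\R^n,\lambda)$ is closed under all Minkowski sums, and whether it is closed under projections. For sums, a positive answer was given there for centrally symmetric pairs in generic position. In general, both answers are negative whenever Carath\'eodory's theorem does not make them positive.

\begin{theorem}\label{thm:notclosed}
Let $n\ge2$ and $\lambda\in(0,1/2]$. The class $\VG(\R^n,\lambda)$ is closed under Minkowski addition if and only if $\lambda\le1/(n+1)$. It is closed under orthogonal projections onto subspaces if and only if $\lambda\le1/n$.
\end{theorem}

We turn to approximation. By \cite[Theorem 1.5]{AFS}, vertex generated polygons are dense among planar convex bodies, and the question for $n\ge3$ was left open. The new difficulty is that the faces of the approximating polytope must be vertex generated too, which in the plane is automatic. We answer the question in all dimensions.

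\begin{theorem}\label{thm:dense}
Let $n\ge1$. Every non-empty compact convex set $K\subset\R^n$ is a limit, in the Hausdorff metric, of vertex generated polytopes. If $K=-K$, they can be chosen origin symmetric.
\end{theorem}

The proof rests on a uniform version of \cite[Theorem 1.4]{AFS}, the result that each polytope becomes vertex generated after a suitable zonotope is added to it.

\begin{theorem}\label{thm:uniform}
For every polytope $P\subset\R^n$ and every $k\ge1$ there is a zonotope $Z\subset\R^n$ such that
\[ T_1(P+Z)+\dots+T_k(P+Z) \]
is vertex generated for all $N$ and all linear maps $T_1,\dots,T_k:\R^n\to\R^N$. Moreover, $Z$ can be taken to be a sum of origin symmetric segments, none of them parallel to an edge of $P$.
\end{theorem}

The zonotope cannot in general be small \cite[Proposition 4.6]{AFS}. We get around this by replacing $P$ with an average of many linear images of itself. The images are chosen so that each face of the average involves only boundedly many of them, while each segment needed to repair one image serves many others. The total length of the added segments then tends to zero.

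Section \ref{sec:tools} collects some simple tools. In Section \ref{sec:add} we prove that (i) implies (ii) in Theorem \ref{thm:main}, and we prove Theorem \ref{thm:line}. Section \ref{sec:nec} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:counter} contains the examples behind Theorem \ref{thm:notclosed}. Theorems \ref{thm:uniform} and \ref{thm:dense} are proved in Section \ref{sec:dense}, which does not depend on Sections \ref{sec:nec} and \ref{sec:counter}. Section \ref{sec:remarks} lists what remains open.

\section{Some simple tools}\label{sec:tools}

We write $h_P$ for the support function of $P$, and $F_u(P)=\{x\in P:\ip xu=h_P(u)\}$, so that $F_0(P)=P$. The vector $u$ \emph{exposes} the vertex $v$ if $F_u(P)=\{v\}$. We constantly use the identity
\begin{equation}\label{eq:faces}
F_u(P+Q)=F_u(P)+F_u(Q),
\end{equation}
see \cite[Theorem 1.7.5]{Sch}. It shows that the vertices of $P+Q$ are the sums $v+w$, where $v\in V(P)$ and $w\in V(Q)$ are exposed by a common vector. Every $v\in V(P)$ occurs in such a sum. It also shows that each edge of $P+Q$ is parallel to an edge of $P$ or of $Q$. Looking at the defining inequalities of $P$ which are tight at a point $x\in P$, we see that
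\begin{equation}\label{eq:exit}
x+t\theta\notin P\ \text{ for all }t>0\quad\Longrightarrow\quad x\in F_u(P)\ \text{ for some $u$ with }\ip u\theta>0.
\end{equation}

Being $\lambda$-vertex generated is clearly preserved by affine isomorphisms and Cartesian products. It passes to faces \cite[Lemma 2.2]{AFS}, since a face containing $\lambda v+(1-\lambda)y$, with $v,y\in P$, contains both $v$ and $y$.

Throughout, $\sigma=(1-\lambda)/\lambda$. The inequality $s(K)\le\sigma$ means that $c-\lambda K\subseteq(1-\lambda)K$ for some $c$, that is,
\begin{equation}\label{eq:centre}
c\in\lambda w+(1-\lambda)K\qquad\text{for all }w\in K.
\end{equation}
Such a point $c$ lies in $K$, and it moves with $K$ under translations.

The next lemma locates the uncovered points of a polytope with small vertex generated facets. The argument with chords is taken from the proof of planar denseness in \cite{AFS}.

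\begin{lemma}\label{lem:small}
Let $R_j\subset\R^n$ be polytopes converging to a convex body $K$ with non-empty interior. Assume that the proper faces of $R_j$ are vertex generated and that their maximal diameter tends to $0$. If $x_j\in R_j\setminus C_{1/2}(R_j)$ and $x_j\to x$, then $K$ is symmetric about $x$.
\end{lemma}

\begin{proof}
Assume that $0\in\intr K$. For large $j$ we have $0\in\intr R_j$, and $F-F\subseteq R_j$ for every facet $F$ of $R_j$. Suppose that $x_j=tx'$, with $t\in[1/2,1]$ and $x'$ in a facet $F$. Write $x'=(v+y)/2$ with $v\in V(F)$ and $y\in F$. Then
\[ 2x_j-v=(2t-1)y+(2-2t)(y-x')\in R_j, \]
contrary to the choice of $x_j$. Hence $x_j\in\frac12R_j$ for large $j$, and $x\in\intr K$.

If $K$ is not symmetric about $x$, some chord of $K$ through $x$ is not bisected by $x$. Its endpoint $a$ nearer to $x$ satisfies $2x-a\in\intr K$. The point $a$ is a limit of boundary points of the $R_j$, and so of vertices $v_j\in V(R_j)$. Thus $2x_j-v_j\in R_j$ for large $j$, again a contradiction.
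\end{proof}

\section{Minkowski addition beyond segments}\label{sec:add}

The first proof develops the arguments of \cite[Theorem 3.1 and Lemma 5.1]{AFS}. The case where $P$ is a point follows by induction from \cite[Remark 5.2]{AFS}. Sweeping $P+Q$ by the boundaries of $P+tQ$ is also used in \cite[Lemma 3.1]{Meyer}.

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)$\Rightarrow$(ii)]
We use induction on $\dim(P+Q)$, the case of dimension $0$ being trivial. By \eqref{eq:centre} we may translate $Q$ so that
\begin{equation}\label{eq:zero}
0\in\lambda w+(1-\lambda)Q\qquad\text{for all }w\in Q.
\end{equation}
Let $x\in P+Q$, and let $t\in[0,1]$ be minimal with $x\in P+tQ$.

If $t=0$, then $x\in\lambda v+(1-\lambda)P$ for some $v\in V(P)$. Choose $w\in V(Q)$ with $v+w\in V(P+Q)$. Adding \eqref{eq:zero} gives $x\in\lambda(v+w)+(1-\lambda)(P+Q)$.

Suppose that $t>0$. If $x$ were in the relative interior of $P+tQ$, we would have $x+\delta Q\subseteq P+tQ$ for some $\delta\in(0,t)$. Comparing support functions would then give $x\in P+(t-\delta)Q$. Hence $x$ lies in a proper face $F_u(P)+tF_u(Q)$. Here $F_u(P)$ is $\lambda$-vertex generated and $tF_u(Q)$ satisfies (i). By induction,
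\[ x=\big(\lambda v+(1-\lambda)p\big)+t\big(\lambda w+(1-\lambda)q\big), \]
where $p\in P$, $q\in Q$, and $v\in V(P)$, $w\in V(Q)$ are such that $v+tw$ is a vertex of $P+tQ$. Then $v+w$ is a vertex of $P+Q$. The convex set $\lambda w+(1-\lambda)Q$ contains $0$, so it contains $t(\lambda w+(1-\lambda)q)$. Again $x\in\lambda(v+w)+(1-\lambda)(P+Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
If $\lin P\cap\lin Q=\{0\}$, then $P+Q$ is affinely isomorphic to $P\times Q$. So let the intersection be $\R\theta$, with $\theta\ne0$. Call a vertex of $P$ or $Q$ \emph{upper} if it is exposed by some $u$ with $\ip u\theta=1$, and \emph{lower} if it is exposed by some $u$ with $\ip u\theta=-1$. Every vertex is of at least one type. Two linear functionals, on $\lin P$ and on $\lin Q$, which agree at $\theta$ have a common extension. Hence if $v\in V(P)$ and $w\in V(Q)$ are of the same type, then $v+w\in V(P+Q)$.

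Let $P^+$ and $P^-$ be the unions of the sets $\lambda v+(1-\lambda)P$ over the upper and the lower vertices respectively, and define $Q^\pm$ likewise. These sets are closed, $P=P^+\cup P^-$, $Q=Q^+\cup Q^-$, and
\[ (P^++Q^+)\cup(P^-+Q^-)\subseteq C_\lambda(P+Q). \]
If $\ip u\theta>0$, all vertices of the $\lambda$-vertex generated face $F_u(P)$ are upper, so $F_u(P)\subseteq P^+$. By \eqref{eq:exit}, on each line directed by $\theta$ which meets $P$, the last point of $P$ lies in $P^+$. Similarly the first point lies in $P^-$, and the same holds for $Q$.

Let $x=p+q$ with $p\in P$ and $q\in Q$. Put $p_t=p+t\theta$ and $q_t=q-t\theta$, and let $I$ be the compact interval on which $p_t\in P$ and $q_t\in Q$. It is covered by the closed sets
\[ \{t\in I: p_t\in P^+\text{ or }q_t\in Q^-\},\qquad \{t\in I: p_t\in P^-\text{ or }q_t\in Q^+\}. \]
The first contains $\max I$ and the second contains $\min I$, so they share a point $t$. In each of the four resulting cases, $(p_t,q_t)$ belongs to $P^+\times Q^+$ or to $P^-\times Q^-$. Thus $x=p_t+q_t\in C_\lambda(P+Q)$.
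\end{proof}

\section{Asymmetry as an obstacle}\label{sec:nec}

The remaining parts of Theorem \ref{thm:main} come from the following two propositions.

\begin{proposition}\label{prop:half}
If the polygon $G\subset\R^2$ is not centrally symmetric, there is a vertex generated polygon $P\subset\R^2$ such that $P+G$ is not vertex generated.
\end{proposition}

\begin{proposition}\label{prop:less}
Let $0<\lambda<1/2$ and let $G\subset\R^d$ be a $d$-dimensional polytope with $s(G)>\sigma$. There is $P\in\VG(\R^{d+1},\lambda)$ such that $P+G\notin\VG(\R^{d+1},\lambda)$.
\end{proposition}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Trivially (ii) implies (iii). Suppose that (i) fails for $G=F_u(Q)$, where $u\in\R^n$ may be zero. If $\lambda<1/2$, apply Proposition \ref{prop:less} in the space $\lin G\oplus\R e_{n+1}$. This space is orthogonal to $u$, so $P+G=F_u(P+Q)$. Thus $P+Q$ has a face which is not $\lambda$-vertex generated, and (iii) fails.

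Let $\lambda=1/2$. All faces of a zonotope are centrally symmetric, and a polytope whose two-dimensional faces are centrally symmetric is a zonotope \cite[Theorem 3.5.2]{Sch}. So (i) says that $Q$ is a zonotope, and if it fails we may take $\dim G=2$. We conclude as before, applying Proposition \ref{prop:half} in $\lin G\subseteq\R^n$.
\end{proof}

\subsection{The case $\lambda=1/2$}

\begin{proof}[Proof of Proposition \ref{prop:half}]
Let $k$ be large and odd, and put $\alpha=\pi/k$ and $t=k^{-3/2}$. Then $\alpha^2=o(t)$ and $t=o(\alpha)$. Constants in this proof depend only on $G$. Let $S_k$ be a regular $k$-gon circumscribed about the unit disc $B$. Its vertices are $\nu/\cos\alpha$, where $\nu$ runs over a set $U_k$ of $k$ equally spaced unit vectors. Since $k$ is odd, $h_{S_k}(-\nu)=1$ for $\nu\in U_k$. Put $H=-G$ and $P_k=S_k+tH$. We show that $P=t^{-1}P_k$ works for large $k$.

First consider $R=P_k+tG=S_k+tM$, where $M=G-G=-M$. A vertex of $R$ has the form $v=\nu/\cos\alpha+tw$, with $\nu\in U_k$ and $w\in F_u(M)$ for a unit vector $u$ satisfying $|u-\nu|\le\alpha$. Hence, for large $k$,
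\[ \ip{-v}{-\nu}\ge1+\alpha^2/2+th_M(\nu)-O(t\alpha)>1+th_M(-\nu)=h_R(-\nu). \]
So $-v\notin R$ for every vertex $v$, and $0\in R\setminus C_{1/2}(R)$.

Now suppose that for infinitely many odd $k$ there is a point $x=x_k\in P_k\setminus C_{1/2}(P_k)$. We have $P_k\to B$, and the edge lengths of $P_k$ tend to $0$, so $x_k\to0$ by Lemma \ref{lem:small}. The function $g(\nu)=h_H(\nu)-h_H(-\nu)$ is odd and Lipschitz. It is not linear, because $H$ is not centrally symmetric. Therefore
\[ (x,t)\mapsto\max_{|\nu|=1}\big(2\ip x\nu-tg(\nu)\big) \]
is a norm on $\R^2\times\R$. With $r=|x|+t$, the maximum is thus at least $2cr$ for a constant $c>0$. The function being maximized is $O(r)$-Lipschitz in $\nu$. So for large $k$ there is $\nu\in U_k$ with $2\ip x\nu-tg(\nu)\ge cr$.

Take vertices $w\in F_\nu(H)$ and $w'\in F_{-\nu}(H)$. By \eqref{eq:faces}, $v=\nu/\cos\alpha+tw$ is a vertex of $P_k$. The vector $y=2x-t(w+w')$ satisfies $|y|=O(r)$ and $\ip y\nu\ge cr$. Since $r\to0$ and $\alpha^2=o(r)$,
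\[ |y-\nu/\cos\alpha|^2\le1+O(\alpha^2)-2cr+O(r^2)<1 \]
for large $k$. Thus $2x-v=(y-\nu/\cos\alpha)+tw'\in B+tH\subseteq P_k$, a contradiction.
\end{proof}

\subsection{The case $\lambda<1/2$}

Here $P$ will be a perturbed permutohedron. For $z=(z_0,\dots,z_r)$ with $z_0>\dots>z_r$, let $\Pi(z)$ be the convex hull of the coordinate permutations of $z$. We use two standard facts, see \cite{Rado} and \cite[Section 2]{Post}. First, within the hyperplane $\sum x_i=\sum z_i$, the polytope $\Pi(z)$ is defined by
\begin{equation}\label{eq:rado}
\sum_{i\in I}x_i\ge z_r+z_{r-1}+\dots+z_{r-|I|+1},\qquad I\subset\{0,\dots,r\},\quad 1\le|I|\le r.
\end{equation}
Second, $F_u(\Pi(z))$ is a product of permutohedra. One orders the level sets of $i\mapsto u_i$ by decreasing value, cuts $z$ into consecutive blocks of the corresponding sizes, and places the permutohedron of each block on the corresponding set of coordinates. The face is proper exactly when there are at least two blocks.

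For $r\ge1$ let $\bar z$ be the mean of the entries of $z$, and put $\mu(z)=(\bar z-z_r)/(z_0-z_r)$. We call $z$ \emph{strictly convex} if $z_{l-1}+z_{l+1}>2z_l$ for $0<l<r$.

\begin{lemma}\label{lem:perm}
Let $z$ be strictly decreasing and strictly convex, with $\mu(z)\ge\lambda$. Then $s(\Pi(z))\le\sigma$. If moreover $\bar z=0$ and $v$ is a vertex of $\Pi(z)$ with $v_i=z_0$, then $-v/\sigma$ satisfies \eqref{eq:rado} strictly for all $I\ne\{i\}$.
\end{lemma}

\begin{proof}
We may assume that $\bar z=0$. The sequence $a_l=\lambda z_l+(1-\lambda)z_{r-l}$ is strictly convex and has sum $0$, and $a_0=(\lambda-\mu(z))(z_0-z_r)\le0$. We claim that $a_0+\dots+a_{j-1}<0$ for $2\le j\le r$. If $a_{j-1}>0$, all later terms are positive by convexity, and the claim follows. Otherwise $a_0,\dots,a_{j-1}\le0$. These terms cannot all vanish, since the later terms would then be positive. This proves the claim.

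The sum of the $j$ smallest coordinates of $-v/\sigma$ exceeds $z_r+\dots+z_{r-j+1}$ by $-(a_0+\dots+a_{j-1})/(1-\lambda)$. So $-v/\sigma$ satisfies \eqref{eq:rado}, strictly if $|I|\ge2$. The same is true of singletons other than $\{i\}$, since the $i$-th coordinate of $-v/\sigma$ is strictly the smallest. As $v$ was any vertex, $-\Pi(z)\subseteq\sigma\Pi(z)$.
\end{proof}

\begin{lemma}\label{lem:geom}
If $1/(N+1)<\lambda<1/2$, there is a strictly decreasing, strictly convex $z\in\R^{N+1}$ with $\bar z=0$ and $\mu(z)=\lambda$, such that every block of $r+1$ consecutive entries, $1\le r<N$, has $\mu>\lambda$.
\end{lemma}

\begin{proof}
For $0<q<1$ a computation gives
\[ \mu(1,q,\dots,q^r)=\frac{\psi(r)}{r+1},\qquad \psi(r)=\frac1{1-q}-\frac r{q^{-r}-1}. \]
The function $x/(e^x-1)$ is strictly convex on $\R$, so $\psi$ is strictly concave on $\R$. Since $\psi(-1)=0$, the ratio $\psi(r)/(r+1)$ strictly decreases for $r\ge1$. For $r=N$ it tends to $1/(N+1)$ as $q\to0$ and to $1/2$ as $q\to1$. Choose $q$ for which it equals $\lambda$, and obtain $z$ from $(1,q,\dots,q^N)$ by subtracting the mean. The assertion on blocks follows because $\mu$ is unchanged by adding a constant to the entries or multiplying them by a positive number.
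\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:less}]
Put $N=d+1$ and $E=\{x\in\R^{N+1}:x_0+\dots+x_N=0\}$. From $1<\sigma<s(G)\le d$ we get $\lambda>1/(N+1)$.

\medskip\noindent\emph{Step 1: coordinates.}
We use the Helly type argument familiar from Lutwak's containment theorem \cite{Lut}. Let $\varphi(u)=(1-\lambda)h_G(u)-\lambda h_G(-u)$. No $c$ satisfies $c-\lambda G\subseteq(1-\lambda)G$. So the inequalities $\ip cu\le\varphi(u)$, with $u$ running over the facet normals of $G$, have no common solution. Helly's theorem and Farkas' lemma give $u_0,\dots,u_d\in\R^d$ with $\sum u_i=0$ and $\sum\varphi(u_i)<0$. After a small perturbation preserving these two properties, the $u_i$ span $\R^d$ and each $-u_i$ exposes a vertex of $G$.

Embed $\R^d$ in $E$ by $x\mapsto(-\ip x{u_0},\dots,-\ip x{u_d},0)$ and rescale. We may thus assume that $G\subset E\cap\{x_N=0\}$, that $\diam G\le1$, that for $0\le i\le d$ the coordinate $x_i$ has a unique maximizer $w^i$ on $G$, and that
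\begin{equation}\label{eq:eta}
\sum_{i=0}^d\Big(\lambda\max_Gx_i+(1-\lambda)\min_Gx_i\Big)>0.
\end{equation}
As $\dim E=d+1$, it suffices to find $P$ in $E$.

For a polytope $R\subset E$, let $V_i(R)$ be the set of vertices exposed by some $u\in\R^{N+1}$ whose $i$-th coordinate is strictly the largest. The sets $V_0(R),\dots,V_N(R)$ are non-empty and cover $V(R)$. Define
\[ \tau_i(R)=\lambda\min_{v\in V_i(R)}v_i+(1-\lambda)\min_{y\in R}y_i,\qquad \tau(R)=\sum_{i=0}^N\tau_i(R). \]
By definition,
\begin{equation}\label{eq:tau}
x\in C_\lambda(R)\quad\Longrightarrow\quad x_i\ge\tau_i(R)\ \text{ for some }i.
\end{equation}

\noindent\emph{Step 2: a zonotope $Z\subset E$ with $\tau(Z+G)>\tau(Z)$.}
For small $\gamma>0$ let
\[ Z=\sum_{i=0}^d\ \sum_{w\in V(G)\setminus\{w^i\}}[0,\theta_{i,w}],\qquad \theta_{i,w}=e_i-e_N+\gamma(w-w^i). \]
The vertex of $Z$ exposed by $u$ is the sum of those $\theta_{j,w}$ for which $\ip u{\theta_{j,w}}>0$. Fix $i\le d$. The $i$-th coordinate of $\theta_{j,w}$ is $1+O(\gamma)$ if $j=i$, and $O(\gamma)$ otherwise. The vector $e_i+e_N$ has negative scalar product with every $\theta_{i,w}$. A generic $u$ close to it with $u_i>u_N$ therefore shows that $\min_{v\in V_i(Z)}v_i\le O(\gamma)$.

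Now let $v+w\in V_i(Z+G)$, where $v\in V(Z)$ and $w\in V(G)$ are exposed by a vector $u$ with $u_i>u_N$. If $w=w^i$, we use $v_i\ge-O(\gamma)$. If $w\ne w^i$, then $\ip u{\theta_{i,w}}>0$, so $v_i\ge1-O(\gamma)$. Since $\diam G\le1$, in both cases $v_i+w_i\ge\max_Gx_i-O(\gamma)$. Consequently
\[ \tau_i(Z+G)\ge\tau_i(Z)+\lambda\max_Gx_i+(1-\lambda)\min_Gx_i-O(\gamma). \]
Also $\tau_N(Z+G)\ge\tau_N(Z)$, because $x_N$ vanishes on $G$. By \eqref{eq:eta} we can fix $\gamma$ so that $\tau(Z+G)>\tau(Z)$.

\medskip\noindent\emph{Step 3: the polytope.}
Take $z$ from Lemma \ref{lem:geom}. Then $\lambda z_0+(1-\lambda)z_N=0$, and $0$ is an interior point of $\Pi(z)$ in $E$. Fix $\zeta\in E$ with $(N+1)(\lambda\zeta_0+(1-\lambda)\zeta_N)=-\tau(Z)$. For small $\eps>0$ put
\[ z'=z+\eps\zeta,\qquad P_\eps=\Pi(z')+\eps Z. \]
From now on, constants may depend on $\lambda,G,Z,z,\zeta$, but not on $\eps$. Every vertex in $V_i(\Pi(z'))$ has $i$-th coordinate $z'_0$. Hence for every polytope $M\subset E$,
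\[ \tau_i(\Pi(z')+\eps M)=\lambda z_0'+(1-\lambda)z'_N+\eps\tau_i(M)=\eps\Big(\tau_i(M)-\frac{\tau(Z)}{N+1}\Big). \]
In particular $\tau(P_\eps)=0$, while $R=P_\eps+\eps G$ has $\tau(R)>0$. The point of $E$ with coordinates $\tau_i(R)-\tau(R)/(N+1)$ has norm $O(\eps)$, so it lies in $R$ for small $\eps$. By \eqref{eq:tau} it is not in $C_\lambda(R)$. It remains to show that $P_\eps$ is $\lambda$-vertex generated, for then $P=\eps^{-1}P_\eps$ is as required.

\medskip\noindent\emph{Step 4: covering $P_\eps$.}
For small $\eps$, the sequence $z'$ is strictly decreasing and strictly convex, and its proper consecutive blocks of length at least $2$ have $\mu>\lambda$. By Lemma \ref{lem:perm}, every proper face of $\Pi(z')$ is a product of polytopes of asymmetry at most $\sigma$, and so has asymmetry at most $\sigma$. Each proper face of $P_\eps$ is therefore the sum of a zonotope and a polytope satisfying condition (i). Zonotopes are $\lambda$-vertex generated, so by Section \ref{sec:add} all proper faces of $P_\eps$ are too.

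Write $m_i=\min_{y\in P_\eps}y_i$. We claim that there is a constant $\rho>0$ such that for all small $\eps$, all $i$ and all $v\in V_i(P_\eps)$,
\begin{equation}\label{eq:local}
\{x\in E:\ |x|\le\rho,\ x_i\ge\lambda v_i+(1-\lambda)m_i\}\subseteq\lambda v+(1-\lambda)P_\eps.
\end{equation}
Indeed, $v=v^0+O(\eps)$ for a vertex $v^0$ of $\Pi(z)$ with $v^0_i=z_0$. Let $b\in Z$ minimize the $i$-th coordinate, so that $m_i=z'_N+\eps b_i$. For $x$ in the left hand side, put
\[ y=\frac{x-\lambda v}{1-\lambda}-\eps b=-v^0/\sigma+O(\rho+\eps). \]
Then $y_i\ge z'_N$. By the strictness in Lemma \ref{lem:perm}, $y$ also satisfies all the other inequalities \eqref{eq:rado} for $\Pi(z')$, once $\rho$ and $\eps$ are small. So $y+\eps b\in P_\eps$, which proves \eqref{eq:local}.

Let $x\in P_\eps$, and suppose first that $|x|\le\rho$. Since $\sum x_i=0=\tau(P_\eps)$, we have $x_i\ge\tau_i(P_\eps)$ for some $i$. Applying \eqref{eq:local} to the vertex of $V_i(P_\eps)$ with least $i$-th coordinate gives $x\in C_\lambda(P_\eps)$.

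Suppose that $|x|>\rho$, and let $x'$ be the point where the ray from $0$ through $x$ leaves $P_\eps$. Then $x'=\lambda v+(1-\lambda)y$, where $v$ and $y$ lie in a proper face $F_u(P_\eps)$ and $v\in V_i(P_\eps)$ for some $i$. The proper face $F_u(\Pi(z'))$ contains a vertex with $i$-th coordinate $z'_0$. So the coordinate $i$ is assigned to the first block, and this block does not contain $z'_N$. Hence $y_i\ge z_{N-1}-O(\eps)$, and
\[ x'_i\ge(1-\lambda)(z_{N-1}-z_N)-O(\eps). \]
Thus the $i$-th coordinate of $x''=\rho x'/|x'|$ is bounded below by a positive constant, whereas $\lambda v_i+(1-\lambda)m_i=O(\eps)$. By \eqref{eq:local}, for small $\eps$ the convex set $\lambda v+(1-\lambda)P_\eps$ contains $x''$. It also contains $x'$, and therefore $x\in[x'',x']$.
\end{proof}

\section{Sums and projections which leave the class}\label{sec:counter}

The examples are built from a simplex with a prism attached to one facet.

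\begin{proposition}\label{prop:house}
Let $d\ge2$ and $1/(d+1)<\lambda\le1/d$. There are $d$-dimensional polytopes $P,Q\in\VG(\R^d,\lambda)$ with $P+Q\notin\VG(\R^d,\lambda)$.
\end{proposition}

\begin{proof}
Let $\Delta=\conv\{e_0,\dots,e_d\}\subset\R^{d+1}$, and let $\Delta_j$ be its facet opposite to $e_j$. For $1\le j\le d$ put
\[ a_j=\frac1d\sum_{i\ne j}e_i-e_j,\qquad t=\frac{(d+1)\lambda-1}{1-\lambda}>0,\qquad H_j=\Delta+[0,ta_j]. \]
If $\bar u$ is the mean of the coordinates of $u$, then $\ip u{a_j}$ has the sign of $\bar u-u_j$. Since $d\ge2$, it follows from \eqref{eq:faces} that all the points $e_i$, and all the points $e_i+ta_j$ with $i\ne j$, are vertices of $H_j$.

We check that $H_j$ is $\lambda$-vertex generated. It is the union of $\Delta$ and the prism $\Delta_j+[0,ta_j]$. The prism is $\lambda$-vertex generated because $\lambda\le1/d$, so it lies in $C_\lambda(H_j)$. Let $x\in\Delta$. If $x_i\ge\lambda$ for some $i$, then $x\in\lambda e_i+(1-\lambda)\Delta$. Otherwise $r=\lambda-x_j$ satisfies $0<r\le(d+1)\lambda-1=(1-\lambda)t$, and
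\[ x_i\ge1-x_j-(d-1)\lambda\ge r\qquad(i\ne j). \]
So $x-\lambda e_j-ra_j$ has non-negative coordinates with sum $1-\lambda$, and $x\in\lambda e_j+(1-\lambda)H_j$.

Now let $R=H_1+\dots+H_d$. A generic $u$ with largest coordinate $u_i$ exposes the vertex
\[ v=de_i+t\sum_{j\in J}a_j,\qquad J=\{j\ge1:u_j<\bar u\}. \]
Here $i\notin J$, so $v_i=d+t|J|/d$. If $i=0$, then $J\ne\emptyset$. Every $y\in R$ has $y_0\ge0$, and $y_i\ge-t$ for $i\ge1$. Hence every $x\in C_\lambda(R)$ satisfies either $x_0\ge\lambda d+\lambda t/d$, or $x_i\ge\lambda d-(1-\lambda)t=1-\lambda$ for some $i\ge1$. For small $\delta>0$ the point
\[ (\lambda d+d\delta,\ 1-\lambda-\delta,\ \dots,\ 1-\lambda-\delta)\in d\Delta\subseteq R \]
satisfies none of these inequalities. So there is a least $j\ge2$ for which $H_1+\dots+H_j$ is not $\lambda$-vertex generated. Take $P=H_1+\dots+H_{j-1}$ and $Q=H_j$, translated into the $d$-dimensional space $\sum x_i=0$.
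\end{proof}

For $d=2$ and $\lambda=1/2$ these are two pentagons. In particular, the bound $1$ in Theorem \ref{thm:line} cannot be replaced by $2$.

\begin{proof}[Proof of Theorem \ref{thm:notclosed}]
Both ``if'' statements follow from Carath\'eodory's theorem. Put $d=\lfloor1/\lambda\rfloor\ge2$, and take $P,Q$ from Proposition \ref{prop:house}. If $\lambda>1/(n+1)$ then $d\le n$, which settles the statement on sums.

If $\lambda>1/n$ then $d+1\le n$. So it suffices to find a polytope in $\VG(\R^{d+1},\lambda)$ which projects onto $P+Q\subset\R^d$. Let $e=e_{d+1}$ and
\[ \hat Q=\{q+q_1e:q\in Q\},\qquad R=P+\hat Q. \]
The hyperplanes $\lin P$ and $\lin\hat Q$ are distinct, and $R$ projects onto $P+Q$. If $d=2$, then $R$ is $\lambda$-vertex generated by Theorem \ref{thm:line}, and we are done.

Let $d\ge3$, so that $\lambda<1/2$. In a proper face $F_u(P)+F_u(\hat Q)$ of $R$, both summands are $\lambda$-vertex generated and one has dimension at most $d-1\le\sigma$. By Theorem \ref{thm:main}, this face is $\lambda$-vertex generated. Choose $L$ with $(1-2\lambda)L\ge\max_{y\in R}|y_{d+1}|$, and put $W=R+[-Le,Le]$. It also projects onto $P+Q$.

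Let $x\in W$ with $x_{d+1}\ge0$; the other case is symmetric. Write $x=x'+re$, where $x'$ is the highest point of $R$ on the line $x+\R e$. Then $-(1-2\lambda)L\le r\le L$. By \eqref{eq:exit}, $x'=\lambda v+(1-\lambda)y$, where $y\in R$ and $v$ is a vertex of a face $F_u(R)$ with $\ip ue>0$. So $v+Le\in V(W)$, and
\[ x=\lambda(v+Le)+(1-\lambda)\Big(y+\frac{r-\lambda L}{1-\lambda}\,e\Big)\in C_\lambda(W), \]
since $|r-\lambda L|\le(1-\lambda)L$.
\end{proof}

Taking products with cubes gives examples with non-empty interior in $\R^n$.

\section{Denseness in all dimensions}\label{sec:dense}

In this section $\lambda=1/2$. We use freely that adding a zonotope to a vertex generated polytope gives a vertex generated polytope.

\subsection{One zonotope for all linear images}

The inductive step for Theorem \ref{thm:uniform} is the following lemma, a variant of the last step in the proof of \cite[Theorem 1.4]{AFS}.

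\begin{lemma}\label{lem:long}
Let $R\subset\R^d$ be a polytope with non-empty interior, let $\ell=[-w,w]$ with $w\ne0$, and let $\pi$ be the orthogonal projection onto $w^\perp$. Assume that
\begin{enumerate}
\item[(a)] $\pi R$ and all proper faces of $R$ are vertex generated;
\item[(b)] $R=R_0+a\ell$, where $a\ge0$ and the polytope $R_0$ has no edge parallel to $w$;
\item[(c)] $(R-R)\cap\R w\subseteq\ell$.
\end{enumerate}
Then $R+\ell$ is vertex generated.
\end{lemma}

\begin{proof}
Let first $x\in R$. As $\pi R=\pi R_0$, there are $v,y\in R_0$ with $\pi v\in V(\pi R_0)$ and $\pi x=\pi(v+y)/2$. The fibre of $R_0$ over $\pi v$ is a face of $R_0$, so by (b) it equals $\{v\}$. Hence $v+\ell'$ is an edge of $R+\ell=R_0+\ell'$, where $\ell'=(a+1)\ell$. By (c), $x-(v+y)/2\in\ell'$. Write this vector as $(b+b')/2$, with $b$ an endpoint of $\ell'$ and $b'\in\ell'$. Then $x$ is the midpoint of the vertex $v+b$ and the point $y+b'\in R+\ell$.

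Let now $x\in(R+\ell)\setminus R$. Replacing $w$ by $-w$ if necessary, write $x=x'+tw$, with $x'\in R$ and $t\in(0,1]$ minimal. By \eqref{eq:exit}, $x'$ lies in a proper face $F_u(R)$ with $\ip uw>0$. So $x'=(v+y)/2$, with $v\in V(F_u(R))$ and $y\in R$. Then $x$ is the midpoint of $v+w\in V(R+\ell)$ and $y+(2t-1)w\in R+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $f$ be the number of edges of $P$. For each face $F$ of $P$ with $\dim F\ge2$, choose a set $\Theta_F\subset F-F$ of $n(kf+1)$ generic vectors, so that any $\dim F$ of them form a basis of $\lin F$ and none is parallel to an edge of $P$. Let $m=\sum_F|\Theta_F|$. Fix $\beta>0$ such that
\begin{equation}\label{eq:beta}
F-F\subseteq\beta\conv(\mathcal B\cup-\mathcal B)
\end{equation}
for every such $F$ and every basis $\mathcal B\subseteq\Theta_F$ of $\lin F$. For any face $G$ of $P$ put
\[ Y(G)=\sum_{F\subseteq G,\ \dim F\ge2}\ \sum_{\theta\in\Theta_F}[-\theta,\theta]\ \subseteq\ m(G-G), \]
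where an empty sum is $\{0\}$. By \eqref{eq:faces}, $F_u(Y(G))$ is the sum of $Y(F_u(G))$ and a zonotope.

We show by induction on $d$ that there is $L_d\ge0$ with the following property. Whenever $G_i$ are at most $k$ faces of $P$, and $T_i$ are linear maps into a common Euclidean space with $\dim\sum T_iG_i\le d$, the polytope
\begin{equation}\label{eq:claim}
\sum_iT_i\big(G_i+L_dY(G_i)\big)
\end{equation}
is vertex generated. The theorem then follows with $Z=L_{kn}Y(P)$.

Take $L_0=0$. For $d\ge1$ put
\[ L=L_{d-1},\qquad L'=k\beta(1+2mL),\qquad L_d=L+L'. \]
A summand of \eqref{eq:claim} with $\dim T_iG_i\le1$ is a segment or a point, and may be discarded. So we may assume that the sum is non-empty and that $\dim T_iG_i\ge2$ for all $i$. Let
\[ G=\sum_iT_iG_i,\qquad R=\sum_iT_i\big(G_i+LY(G_i)\big). \]
After a translation we work in $\lin G=\lin R$. On this space let $\|\cdot\|$ be the norm with unit ball $G-G=\sum T_i(G_i-G_i)$.

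By the triangle inequality, there are an index $j$ and a vector $\xi\in G_j-G_j$ with $\|T_j\xi\|\ge1/k$. By \eqref{eq:beta}, fewer than $n$ vectors $\theta\in\Theta_{G_j}$ have $\|T_j\theta\|<1/(k\beta)$. Every edge of $G$ is parallel to the image of an edge of $P$ under some $T_i$, so the edges of $G$ determine at most $kf$ lines through the origin. Since $\dim T_jG_j\ge2$, the preimage of such a line under $T_j$ meets $\lin G_j$ in a proper subspace. It therefore contains fewer than $n$ vectors of $\Theta_{G_j}$. Consequently there is $\theta\in\Theta_{G_j}$ such that $\|T_j\theta\|\ge1/(k\beta)$ and $T_j\theta$ is parallel to no edge of $G$.

We apply Lemma \ref{lem:long} to $R$ and $w=L'T_j\theta$. The projection $\pi R$ is vertex generated by the inductive hypothesis for the maps $\pi T_i$. For non-zero $u\in\lin G$, put $G_i'=F_{T_i^*u}(G_i)$. Then $F_u(R)$ is the sum of $\sum T_i(G'_i+LY(G_i'))$ and a zonotope, and $\sum T_iG_i'=F_u(G)$ has dimension at most $d-1$. So $F_u(R)$ is vertex generated, and (a) holds. For (b), let $R_0$ be the sum of $G$ and those generating segments of $L\sum T_iY(G_i)$ which do not lie in $\R w$. Finally, $R-R\subseteq(1+2mL)(G-G)$ and $\|w\|\ge1+2mL$, which gives (c).

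Thus $R+[-w,w]$ is vertex generated. The polytope \eqref{eq:claim} equals $R+L'\sum T_iY(G_i)$, which is the sum of $R+[-w,w]$ and a zonotope. This completes the induction.
\end{proof}

\subsection{The approximating polytopes}

\begin{proposition}\label{prop:spread}
Let $n\ge2$ and let $P\subset\R^n$ be a polytope with non-empty interior. There are polytopes $R_D\to P$, as $D\to\infty$, whose proper faces are all vertex generated and have diameter $O(1/D)$. If $P=-P$, then $R_D=-R_D$.
\end{proposition}

\begin{proof}
Let $f$ be the number of edges of $P$, and let $k=2^{n-1}f$. Take $Z=\sum_{i=1}^m[-z_i,z_i]$ from Theorem \ref{thm:uniform}. These data do not depend on $D$.

Let $\mathcal A$ be the affine space of families $(A_{i,j})$ of $n\times n$ matrices, with $1\le i\le m$ and $1\le j\le D$, which satisfy $A_{i,j}z_i=z_i$. For such a family and $c\in\{1,\dots,D\}^m$, put
\[ A_c=\frac1m\sum_{i=1}^mA_{i,c_i}. \]
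The point of this definition is that
\begin{equation}\label{eq:share}
A_cz_i\ \text{ does not depend on }c_i.
\end{equation}

Let $\chi_c\in\{0,1\}^{mD}$ be the indicator vector of $\{(i,c_i):1\le i\le m\}$. For an edge vector $\xi$ of $P$ we have $A_c\xi=M_\xi\chi_c$, where $M_\xi$ is the $n\times mD$ matrix with columns $A_{i,j}\xi/m$. Since $\xi$ is parallel to no $z_i$, the matrix $M_\xi$ takes all possible values as the family ranges over $\mathcal A$. So if $\chi_{c^1},\dots,\chi_{c^n}$ are linearly independent, then $\det(A_{c^1}\xi,\dots,A_{c^n}\xi)$ is a non-zero polynomial on $\mathcal A$. The family consisting of identity matrices belongs to $\mathcal A$. Hence we can fix a family at which none of these finitely many polynomials vanishes, and for which $\|A_{i,j}-I\|\le1/D$ in operator norm for all $i,j$.

Let $u\ne0$. By this choice, for each edge vector $\xi$ the vectors $\chi_c$ with $\ip{A_c\xi}u=0$ span a space of dimension at most $n-1$. An $r$-dimensional subspace contains at most $2^r$ vectors with entries in $\{0,1\}$, since some $r$ coordinates determine its elements (cf.\ \cite{Odl}). If $F_u(A_cP)$ is not a point, then $\ip{A_c\xi}u=0$ for some edge vector $\xi$. Therefore
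\begin{equation}\label{eq:few}
J(u)=\{c: F_u(A_cP)\text{ is not a point}\}\quad\text{satisfies}\quad|J(u)|\le2^{n-1}f=k.
\end{equation}

Define
\[ W=\sum_{i=1}^m\ \sum_{c:\,c_i=1}A_c[-z_i,z_i],\qquad R_D=\frac1{D^m}\Big(\sum_cA_cP+kW\Big). \]
The zonotope $W$ is a sum of $mD^{m-1}$ segments of bounded length, so $D^{-m}kW$ lies in a ball of radius $O(1/D)$ about the origin. Also $\|A_c-I\|\le1/D$ for each of the $D^m$ indices $c$. Hence $R_D\to P$.

By \eqref{eq:share}, for every $c$ the zonotope $A_cZ$ is the sum of $m$ of the segments defining $W$. So, for $u\ne0$, \eqref{eq:few} allows us to write $kW=\sum_{c\in J(u)}A_cZ+W'$ with a zonotope $W'$. Up to a translation,
\[ D^mF_u(R_D)=\sum_{c\in J(u)}F_u(A_cP)+F_u(kW)=F_u\Big(\sum_{c\in J(u)}A_c(P+Z)\Big)+F_u(W'). \]
The sum in parentheses has at most $k$ terms, so it is vertex generated by Theorem \ref{thm:uniform} (take the unused maps to be zero). So is its face, and $F_u(W')$ is a zonotope. Thus $F_u(R_D)$ is vertex generated. The middle expression shows that
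\[ \diam F_u(R_D)\le D^{-m}(2k\diam P+k\diam W)=O(1/D), \]
uniformly in $u$. The assertion on symmetry is clear from the definition of $R_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The case $n=1$ is trivial. For $n\ge2$, polytopes with non-empty interior and no centre of symmetry are dense among compact convex sets, so it suffices to approximate such a polytope $P$. Take $R_D$ from Proposition \ref{prop:spread}. If infinitely many $R_D$ were not vertex generated, we could choose a convergent sequence of points in the sets $R_D\setminus C_{1/2}(R_D)$. By Lemma \ref{lem:small}, its limit would be a centre of symmetry of $P$. Hence $R_D$ is vertex generated for all large $D$.

If $K=-K$, we approximate it instead by polytopes $P=-P$ with non-empty interior. Then $R_D=-R_D$, and a centrally symmetric polytope whose facets are vertex generated is itself vertex generated \cite[Lemma 5.1]{AFS}.
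\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $\lambda<1/2$, our proof that condition (i) of Theorem \ref{thm:main} is necessary uses one extra dimension. If $\dim Q<n$, this dimension is available inside $\R^n$, and if $\lambda\le1/(n+1)$, condition (i) always holds. For full-dimensional $Q$ and $1/(n+1)<\lambda<1/2$, we have not determined whether (i) is necessary when $P$ is confined to $\R^n$.

We have made no attempt to economize on vertices in Theorem \ref{thm:dense}. Since the covering estimates of \cite[Section 6]{AFS} are expressed through the number of vertices, it would be of interest to know how many are needed to approximate a given convex body to a given accuracy by a vertex generated polytope.

\end{document}
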